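\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\la{\langle}
\def\ra{\rangle}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\PP{\mathbb{P}}
\def\sm{\setminus}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construct}{Construction}

\begin{document}
\title{The maximum number of singleton intersections of an intersecting family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha^{(r)}$ be the largest number of points that can each be the intersection of two members of one intersecting family of $r$-sets. Lov\'asz and Tuza gave bounds for this number, and Talbot showed that it determines the largest number of intersections of every other size. Its value was known only for $r\leq 4$.

We prove that $\alpha^{(r)}=2\binom{2r-4}{r-2}+2r-4$ for all sufficiently large $r$. Every extremal family contains a family constructed by Tuza in 1985, and every nearly extremal family contains most of it. As a consequence we find the asymptotic number and the typical structure of the maximal intersecting families of $r$-sets from an $n$-set, for large fixed $r$.
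\end{abstract}

\section{Introduction}
Write $[n]^{(r)}$ for the set of $r$-subsets of $[n]=\{1,\ldots,n\}$. A family $\A\subseteq[n]^{(r)}$ is \emph{intersecting} if it has no two disjoint members, and \emph{maximal} if, in addition, no larger subfamily of $[n]^{(r)}$ containing it is intersecting. Following Talbot \cite{TAL} we put
\[
\A\la k\ra=\{A\cap B:A,B\in\A,\ |A\cap B|=k\},
\]
and we regard $\A\la 1\ra$ as a set of points. Let $\beta(n,r,k)$ be the maximum of $|\A\la k\ra|$ over intersecting families $\A\subseteq[n]^{(r)}$, and let
\[
\alpha^{(r)}=\max_n\beta(n,r,1).
\]

The problem of finding $\alpha^{(r)}$ is over sixty years old. A \emph{kernel} of an intersecting family is a set inside which every two members still meet. The traces of the family on a minimal kernel have every point of that kernel as a singleton intersection, and it follows that $\alpha^{(r)}$ is the least number such that every finite intersecting family of $r$-sets has a kernel of at most that size. Calczy\'nska-Kar\l owicz \cite{CK} proved in 1964 that this number is finite; see Alon and F\"uredi \cite{AF} for the early history. Lov\'asz \cite{LOV} found it to within a factor of order $r$, and Tuza to within a constant factor.

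\begin{theorem}[Tuza \cite{TUZA}]\label{tuzathm}
For $r\geq 4$,
\[
2\binom{2r-4}{r-2}+2r-4\leq\alpha^{(r)}\leq\binom{2r-1}{r-1}+\binom{2r-4}{r-2}.
\]
\end{theorem}

Talbot then reduced the problem for intersections of any size to the problem for singletons.

\begin{theorem}[Talbot \cite{TAL}]\label{talthm}
Fix $1\leq k\leq r$ and let $n$ be sufficiently large. Then
\[
\beta(n,r,k)=\binom nk-\binom{n-\alpha^{(r-k+1)}}{k}.
\]
For every maximal family $\A$ attaining this value there is an intersecting family $\C\subseteq[n]^{(r-k+1)}$, with $|\C\la 1\ra|=\alpha^{(r-k+1)}$, such that all the $r$-sets containing a member of $\C$ belong to $\A$.
\end{theorem}

This formula could be evaluated only for $r-k\leq 3$, using the known values $1,3,7,16$ of $\alpha^{(1)},\ldots,\alpha^{(4)}$ (see \cite{TAL}).

Later work has concentrated on a special case raised by Erd\H os and Lov\'asz \cite{EL}. An intersecting family of $r$-sets has \emph{covering number} $r$ if no $(r-1)$-set meets all its members. Every point of such a family is a singleton intersection. Erd\H os and Lov\'asz gave an example with $\frac12\binom{2r-2}{r-1}+2r-2$ points, and Majumder \cite{MAJ} proved an upper bound about three times as large. This gap was recently closed asymptotically.

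\begin{theorem}[Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS}]\label{ikthm}
An intersecting family of $r$-sets with covering number $r$ has at most $(\frac12+o(1))\binom{2r-2}{r-1}$ points.
\end{theorem}

For general intersecting families, the main theorem of \cite{IKLLS} on set-pair systems gives $\alpha^{(r)}\leq(1+o(1))\binom{2r-2}{r-1}$, which is about twice the lower bound in Theorem \ref{tuzathm}.

In this paper we determine $\alpha^{(r)}$ exactly for large $r$. The extremal families have covering number less than $r$, and they beat the example of Erd\H os and Lov\'asz by a factor of only about $1+1/(2r)$. The proof therefore has to separate different structures that no asymptotic estimate can tell apart.

\section{Main Result}
We first recall the family behind the lower bound in Theorem \ref{tuzathm}.

\begin{construct}[Tuza \cite{TUZA}]\label{con}
Let $r\geq4$ and $|Y|=2r-4$. For each of the $h=\frac12\binom{2r-4}{r-2}$ unordered partitions $\{P,P'\}$ of $Y$ into equal halves take four new points $a,b,c,d$, and form the \emph{square}
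\[
P\cup\{a,b\},\quad P\cup\{c,d\},\quad P'\cup\{a,c\},\quad P'\cup\{b,d\}.
\]
The $4h$ sets so obtained form a \emph{Tuza family}.
\end{construct}

Two halves of $Y$ meet unless they are complementary, so a Tuza family is intersecting. Each new point is the intersection of two sets from its square, and each point of $Y$ is the intersection of two sets from different squares. Our main result is that this construction is optimal, unique and stable.

\begin{theorem}\label{mainthm}
There are absolute constants $r_0$ and $C$ such that for all $r\geq r_0$
\[
\alpha^{(r)}=2\binom{2r-4}{r-2}+2r-4.
\]
Moreover, if $\A$ is an intersecting family of $r$-sets and $|\A\la1\ra|=\alpha^{(r)}-\delta$, then there is a Tuza family $\T$, possibly using additional points, with
\[
|\T\sm\A|\leq C\delta\, r(\log r)^4.
\]
In particular $|\A\la 1\ra|=\alpha^{(r)}$ if and only if $\A$ contains a Tuza family.
\end{theorem}

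Substituting this in Theorem \ref{talthm} makes both the formula and the extremal structure explicit.

\begin{corollary}\label{betacor}
If $k\geq 1$, $l=r-k-1\geq r_0-2$ and $n$ is sufficiently large, then
\[
\beta(n,r,k)=\binom nk-\binom{n-2\binom{2l}{l}-2l}{k}.
\]
Every maximal family attaining this value contains all the $r$-sets that contain a member of some fixed Tuza family of $(r-k+1)$-sets.
\end{corollary}

Our second consequence concerns the number $M(n,r)$ of maximal intersecting families in $[n]^{(r)}$, which Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS} bounded in order to count all intersecting families. Nagy and Patk\'os \cite{NP} proved that $M(n,r)=n^{\Theta(\binom{2r}{r})}$ for fixed $r$. We obtain both the exponent and the leading coefficient.

\begin{corollary}\label{countcor}
Fix $r\geq r_0$ and let $h=\frac12\binom{2r-4}{r-2}$. As $n\to\infty$,
\[
M(n,r)=\bigl(1+O_r(1/n)\bigr)\frac{(3/4)^h}{(2r-4)!}\,n^{4h+2r-4},
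\]
and all but a proportion $O_r(1/n)$ of the maximal intersecting families in $[n]^{(r)}$ contain a Tuza family.
\end{corollary}

\section{Proof}
Throughout the proof of Theorem \ref{mainthm}, $m=r-1$ is large, all implied constants are absolute, and
\[
\mu=\binom{2m+1}{m}^{-1},\qquad \theta=\frac14\binom{2m-2}{m-1}^{-1},\qquad L=\lceil 8\log_2m\rceil.
\]
We have $\mu\leq\theta\leq2\mu$ and $\mu=\Theta(\sqrt m\,4^{-m})$. If $a,b=m+O(L)$ then
\begin{equation}\label{binom}
\binom{a+b}{a}^{-1}=\bigl(1+O(L^2/m)\bigr)\,2^{2m+1-a-b}\mu.
\end{equation}

A \emph{system} is a finite collection of pairs of sets $(A_i,B_i)$ such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. We refer to a pair by its index, and say that $i$ contains the points of $S_i=A_i\cup B_i$. The \emph{degree} of a point is the number of pairs containing it. Give the points independent uniform positions in $[0,1]$, and write $A<B$ for the event that all of $A$ precedes all of $B$. The events $A_i<B_i$ are pairwise disjoint, and the probability $\binom{|S_i|}{|A_i|}^{-1}$ of the $i$th is called the \emph{weight} of $i$. So the weights sum to at most $1$. This is the inequality of Bollob\'as \cite{BOL}, as proved by Katona \cite{KAT}.

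The plan is to turn our family into a system, and to charge each point of small degree for the probability that it uses. Three local configurations are almost equally cheap, and we compute their cost exactly. Everything else is shown to be more expensive, with errors proportional to the probability that these three configurations leave over. The errors therefore vanish in the extremal case.

Passing to a system, and discarding the private points of a minimal cover, are ideas of Tuza \cite{TUZA}. The device of ordering the points of large degree while tossing coins for the others, after trimming away conflicts, is used by Iarovikova et al.\ \cite{IKLLS}, as is the weighting of points by their reciprocal degrees. Lemma \ref{overlem}(i) below is also theirs.

We deduce the theorem from three lemmas. The first, a quantitative form of the equality case of Bollob\'as's inequality, controls the points of large degree. Put two pairs in the same \emph{class} if they have the same $S_i$ and the same $|A_i|$. A class is \emph{principal} if its total weight exceeds $1/2$, so there is at most one principal class.

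\begin{lemma}\label{stablem}
Consider a system of total weight $1-z$ in which $m-2\leq|A_i|,|B_i|\leq m+1$ for all $i$. Let $Y$ be the common set $S_i$ of the principal class, or $Y=\emptyset$ if there is no such class. Then:
\begin{itemize}
\item[(i)] $O(mz/\mu)$ pairs are not in a principal class;
\item[(ii)] $O(m^{-4}z/\mu)$ pairs contain more than $L$ points of degree at most $m^3$;
\item[(iii)] $O(Lm^{-1/2}z/\mu)$ points outside $Y$ have degree greater than $\sqrt m/2$.
\end{itemize}
\end{lemma}

The other two lemmas need some preparation. Let $\A$ be an intersecting family of $r$-sets and put $V=\A\la1\ra$. Take a minimal subfamily $\{A_i\}$ whose set of singleton intersections is still $V$. For each $i$ there is a point $x_i\in V$ such that, whenever two members of the subfamily meet in exactly $x_i$, one of them is $A_i$. Choose $i^*$ with $A_i\cap A_{i^*}=\{x_i\}$ and put
\[
B_i=A_{i^*}\sm\{x_i\}.
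\]
If $A_j\cap B_i=\emptyset$ then $A_j\cap A_{i^*}=\{x_i\}$, so $j=i$. Thus $(A_i,B_i)$ is a system with $|A_i|=m+1$ and $|B_i|=m$.

\paragraph{Bases and copies.}
A point is \emph{light} if its degree in this system is at most $\sqrt m$, and \emph{heavy} otherwise. A pair is \emph{thin} if it contains at most $L$ light points, and \emph{fat} otherwise. Let $A_i',B_i',S_i'$ be the sets of heavy points in $A_i,B_i,S_i$. We call $(A_i',B_i')$ the \emph{base} of $i$, and write $R_i$ for the event $A_i'<B_i'$. Thin pairs $i,j$ are \emph{compatible} if $A_i'\cap B_j'=A_j'\cap B_i'=\emptyset$. They are \emph{close} if, in addition,
\[
|A_i'\sm A_j'|\leq 2L\quad\text{and}\quad|A_j'\sm A_i'|\leq 2L.
\]
Closeness depends only on the bases, and thin pairs with the same base are close.

For a light point $v$, join two thin pairs containing $v$ if they are close. We introduce one \emph{copy} of $v$ for each component of this graph, and give it to the pairs in that component. So a thin pair $i$ has a set $T_i$ of copies, one for each of its light points. We say that $i$ puts a copy on the \emph{left} or the \emph{right} according as the point lies in $A_i$ or in $B_i$. Two pairs \emph{disagree} on a common copy if they put it on different sides. We shall use two facts.
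\begin{itemize}
\item[(F1)] If $i\neq j$ are close, then some copy is put on the left by $i$ and on the right by $j$, and another is put on the right by $i$ and on the left by $j$.
\item[(F2)] If $i,j$ are thin and $A_i\cap A_j=\{v\}$ with $v$ light, then $i$ and $j$ have different copies of $v$. Hence a light point of $V$ that lies in no fat pair has at least two copies.
\end{itemize}
For (F1), note that $A_i\cap B_j$ and $A_j\cap B_i$ are non-empty and consist of light points. In (F2) we have $|A_i'\sm A_j'|=|A_i'|>m-L$, whereas two pairs with the same copy are joined by a path of fewer than $\sqrt m$ edges and so satisfy $|A_i'\sm A_j'|\leq2L\sqrt m$.

\paragraph{Blocks.}
Fix a minimal set $J$ of thin pairs such that every copy lies in $T_i$ for some $i\in J$. For a copy $v$ let $d(v)$ be the number of $i\in J$ with $v\in T_i$. For $i\in J$ put
\[
N_i=\{v\in T_i:d(v)\geq2\},\qquad t_i=|T_i\sm N_i|.
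\]
By minimality $t_i\geq1$. A \emph{block} is a set of pairs of one of the following types.
\begin{itemize}
\item[(a)] A single pair $i\in J$ with $|T_i|=t_i=1$.
\item[(b)] A pair $i\in J$ with $|T_i|=t_i=2$, together with its twin if it has one. A \emph{twin} of $i$ is a thin pair $j\neq i$ with the same base and with $T_j=T_i$. It lies outside $J$, and is unique by (F1).
\item[(c)] Two pairs $i,j\in J$ with the same base, such that $t_i=t_j=1$ and $N_i=N_j=\{u,w\}$, where $u\neq w$ and $d(u)=d(w)=2$.
\end{itemize}
For a block $g$ let $T_g=\bigcup_{i\in g}T_i$, so that $|T_g|$ is $1$, $2$ or $4$ according to the type. No pair of $J\sm g$ has a copy in $T_g$, and the sets $T_g$ are pairwise disjoint. The pairs of $g$ have a common base, whose event we denote by $R_g$.

A light point is \emph{clean} if it lies in $V$, it has exactly two copies, and every pair containing it belongs to a block. The pairs containing a clean point then lie in exactly two blocks, one for each copy. A block is \emph{clean} if all the light points of its pairs are clean.

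\begin{lemma}\label{cleanlem}
If $i$ belongs to a clean block and $j$ is any pair outside that block, then $A_i'\cap B_j'\neq\emptyset$ and $A_j'\cap B_i'\neq\emptyset$.
\end{lemma}

So if we replace each clean block by its base, and keep all the other pairs as they are, we obtain another system. We call it the \emph{reduced system}. Put
\[
W=1-\sum_{g\text{ clean}}\PP(R_g).
\]
Lemma \ref{stablem} applies to the reduced system, with $0\leq z\leq W$. The fat pairs are unchanged in it and no degree has increased, so the number $f$ of fat pairs satisfies
\begin{equation}\label{fat}
f=O(m^{-4}W/\mu).
\end{equation}
By (\ref{binom}) a block uses probability about $2\mu$ for each of its copies. The last lemma says that the rest of the system does worse.

\begin{lemma}\label{looselem}
Let $Q$ be the number of copies that lie in $T_g$ for no clean block $g$. Let $Q'$ be the number of copies of those light points that lie outside $V$ or have more than two copies. Then, for an absolute constant $c_1>0$,
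\[
Q-\frac{Q'}{3}\leq\Bigl(1-\frac{c_1}{L^4}\Bigr)\frac{W}{2\mu}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $Y$ be the set given by Lemma \ref{stablem} for the reduced system. A block has at most two pairs, so a heavy point has degree greater than $\sqrt m/2$ in the reduced system. Hence there are at most $|Y|+O(Lm^{-1/2}W/\mu)$ heavy points. By (F2), twice the number of light points in $V$ is at most
\[
\sum_{g\text{ clean}}|T_g|+Q-\frac{Q'}{3}+2(2m+1)f.
\]

Call a block \emph{perfect} if it has type (c) and both sets of its base have size $m-1$. For a perfect block $\PP(R_g)=|T_g|\theta$. The base of any other block of type (c) also has $2m-2$ points, and so $\PP(R_g)\geq\frac{m}{m-1}|T_g|\theta$. The base of a block of type (a) or (b) has $2m$ or $2m-1$ points respectively, and so
\[
\PP(R_g)\geq|T_g|\binom{2m}{m}^{-1}=\frac{2m}{2m-1}|T_g|\theta.
\]
Thus, if $s$ clean blocks are not perfect,
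\[
\sum_{g\text{ clean}}|T_g|\leq\frac{1-W}{\theta}-\frac{s}{2m}.
\]
Combining these bounds with (\ref{fat}), Lemma \ref{looselem} and $\theta\leq2\mu$ gives an absolute constant $c>0$ such that
\begin{equation}\label{key}
|V|\leq 2\binom{2m-2}{m-1}+|Y|-c\Lambda,\qquad\text{where }\Lambda=\frac{W}{L^4\mu}+\frac sm.
\end{equation}

Call a pair of the reduced system \emph{good} if it is the base of a perfect clean block and lies in a principal class. At most $W/\mu$ pairs of the reduced system are not bases of clean blocks, and every pair has weight $O(\mu)$. So, by Lemma \ref{stablem}(i), the good pairs have total weight
\begin{equation}\label{good}
1-O(mW+s\mu)=1-O(mL^4\Lambda\mu).
\end{equation}
Define $\delta=2\binom{2m-2}{m-1}+2m-2-|V|$. In view of Construction \ref{con} it is enough to prove that $\delta\geq0$, and that $|\T\sm\A|=O(mL^4\delta)$ for some Tuza family $\T$.

Suppose first that there is no good pair. Then (\ref{good}) gives $\Lambda=\Omega(1/(mL^4\mu))$, which tends to infinity with $m$. As $|Y|\leq2m+1$, (\ref{key}) gives $\delta\geq c\Lambda-3\geq c\Lambda/2$. Any Tuza family will now do, since it has only $O(1/\mu)=O(mL^4\delta)$ members.

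So suppose that there is a good pair. Then $|Y|=2m-2$, and (\ref{key}) gives $\delta\geq c\Lambda\geq0$. Each good pair is an ordered partition of $Y$ into halves, and there are $1/(4\theta)$ such partitions, each of weight $4\theta$. By (\ref{good}), for all but $O(mL^4\delta)$ of the unordered partitions $\{P,P'\}$ there are perfect clean blocks $g$ and $g'$ with bases $(P,P')$ and $(P',P)$.

Consider such a partition, and let $v$ be one of the four light points of $g$. Since $v$ is clean, we have $A_k\cap A_l=\{v\}$ for some thin pairs $k,l$, and by (F2) we may take $k\in g$. Then $A_l'\cap P=\emptyset$, so Lemma \ref{cleanlem} applied to $g'$ shows that $l\in g'$. Hence the four intersections $A_k\cap A_l$ with $k\in g$ and $l\in g'$ are exactly the four light points of $g$. Each of these sets $A_k$ consists of $P$ and two light points, and each $A_l$ consists of $P'$ and two light points, so the four sets form a square. Its four light points are clean, so they occur in no other block. Adding squares on new points for the remaining $O(mL^4\delta)$ partitions gives the required family $\T$.
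\end{proof}

It remains to prove the three lemmas and Corollary \ref{countcor}. For Lemma \ref{stablem} we need two standard isoperimetric facts. The Johnson graph on the $a$-subsets of a set $S$, where $0<a<|S|$, joins two sets if they differ by an exchange of one point. Its least positive Laplacian eigenvalue is $|S|$, and so at least
\begin{equation}\label{johnson}
|S|\,|\C|\Bigl(1-|\C|\big/\tbinom{|S|}{a}\Bigr)
\end{equation}
edges leave any set $\C$ of its vertices (see \cite{BH}). Secondly, any $q$ vertices of a hypercube span at most $\frac12q\log_2q$ edges \cite{HAR}.

\begin{proof}[Proof of Lemma \ref{stablem}]
Let $E_i$ be the event $A_i<B_i$, and let $U$ be the event that no $E_i$ holds, so that $\PP(U)=z$.

A \emph{swap} is a triple $(i,u,w)$ with $u\in A_i$ and $w\in B_i$. Its \emph{result} is obtained from $(A_i,B_i)$ by interchanging $u$ and $w$. Say that $(A,B)$ lies \emph{inside} $(\tilde A,\tilde B)$ if $A\subseteq\tilde A$ and $B\subseteq\tilde B$. A swap is \emph{missing} if its result is not a pair of the system, and \emph{free} if no pair of the system lies inside its result. We first prove that
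\begin{equation}\label{missing}
\text{the number of missing swaps is }O(m^2z/\mu).
\end{equation}

Suppose that $(i,u,w)$ is missing but not free. Some pair $j\neq i$ lies strictly inside its result, and since $A_j$ meets $B_i$ and $B_j$ meets $A_i$ we have $w\in A_j$ and $u\in B_j$. The result $(A,B)$ of $(j,w,u)$ lies strictly inside $(A_i,B_i)$. No pair of a system lies strictly inside another, so $(j,w,u)$ is free. Given $(j,w,u)$, the pairs $(A_i\sm A,B_i\sm B)$ for the possible $i$ form a system of sets of size at most $3$, so there are at most $\binom63$ of them. It is therefore enough to count free swaps.

Let $\eps=1/(100m)$. Define $D(i,u,w)$ to be the event that the position $p$ of $w$ lies in $[0.45,0.55]$, that $u$ lies in $(p,p+\eps)$, that the rest of $A_i$ lies below $p-2\eps$, and that the rest of $B_i$ lies above $p+2\eps$. Considering only $|p-\frac12|\leq m^{-1/2}$ we see that its probability is
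\[
\eps\int_{0.45}^{0.55}(p-2\eps)^{|A_i|-1}(1-p-2\eps)^{|B_i|-1}\,dp=\Omega(m^{-3/2}4^{-m})=\Omega(\mu/m^2).
\]

These events are pairwise disjoint. This is clear for a fixed $i$, as $u$ is the last point of $A_i$ and $w$ is the first point of $B_i$. Suppose that $D(i,u,w)$ and $D(j,u',w')$ both hold with $i\neq j$, and let $p\leq p'$ be the positions of $w$ and $w'$. A point of $A_i\cap B_j$ lies in $[p',p+\eps)$, so it equals both $u$ and $w'$. In particular $p'<p+\eps$. A point of $A_j\cap B_i$ lies in $[p,p'+\eps)$, hence below $p+2\eps$ and above $p'-2\eps$, so it equals both $w$ and $u'$. This is impossible because $u'$ lies above $p'$.

To obtain (\ref{missing}) it now suffices to show that $\PP(U\mid D(i,u,w))\geq1/3$ for a free swap. Fix positions for the points of $S_i$ such that $D(i,u,w)$ holds. Then $E_i$ fails. Also $w$ before $u$ is the only instance of a point of $B_i$ preceding a point of $A_i$. So $E_j$ can hold only if $A_j\cap B_i=\{w\}$ and $B_j\cap A_i=\{u\}$. For each such $j$ the pair $(A_j\cap S_i,B_j\cap S_i)$ lies inside the result of the swap. It follows that the pairs $(A_j\sm S_i,B_j\sm S_i)$ form a system. Their sizes $a_j,b_j$ satisfy $a_j+b_j\geq1$, because the swap is free. The event $E_j$ requires $A_j\sm S_i$ to lie below $p+\eps$ and $B_j\sm S_i$ to lie above $p$, so its conditional probability is at most
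\[
(1+\eps/p)^{m+1}p^{a_j}(1-p)^{b_j}\leq1.05\cdot0.55\binom{a_j+b_j}{a_j}^{-1}.
\]
Here we used that a binomial random variable with at least one trial takes no value with probability greater than $\max(p,1-p)$. By Bollob\'as's inequality these conditional probabilities sum to less than $2/3$. This proves (\ref{missing}).

A class $\C$ is a set of vertices in a Johnson graph, and its missing swaps are the edges leaving it. If $\C$ is not principal there are at least $(m-2)|\C|$ of these by (\ref{johnson}). So (i) follows from (\ref{missing}).

Call a point \emph{rare} if its degree is at most $m^3$. For each pair $i$ with more than $L$ rare points, delete $L$ of them from that pair and let $E_i^+\supseteq E_i$ be the event for what remains. By (\ref{binom}), $\PP(E_i^+)=\Omega(m^8\mu)$. Unless $j$ shares a rare point with $i$, the event $E_i^+$ is disjoint from $E_j$, and from $E_j^+$ when that is defined. There are $O(m^4)$ exceptional $j$, so $\PP(E_i^+\cap U)=\Omega(m^8\mu)$, and each outcome lies in $O(m^4)$ of the events $E_i^+$. This proves (ii).

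If a pair contains a rare point then its class $\C$ has at most $m^3$ members. For each point $u$, the map $A\mapsto A\sm\{u\}$ is injective on $\C$ and takes the Johnson edges that exchange $u$ to edges of a hypercube. So $\C$ spans only $O(mL|\C|)$ edges, and therefore has $\Omega(m^2|\C|)$ missing swaps. By (\ref{missing}), only $O(z/\mu)$ pairs contain a rare point. With (ii) this shows that the degrees of the rare points sum to $O(Lz/\mu)$, so $O(Lm^{-1/2}z/\mu)$ of them have degree greater than $\sqrt m/2$. Finally, by (i) the degrees of the points outside $Y$ sum to $O(m^2z/\mu)$, so only $O(m^{-1}z/\mu)$ of them are not rare. This proves (iii).
\end{proof}

From here on $(A_i,B_i)$ is again the system obtained from $\A$.

\begin{proof}[Proof of Lemma \ref{cleanlem}]
Suppose that $A_k'\cap B_l'=\emptyset$, where $\{k,l\}=\{i,j\}$. Then $A_k\cap B_l$ contains a light point $v$, which is clean because $v\in S_i$. The pairs containing $v$ lie in two blocks, and these must be the blocks of $k$ and of $l$. Since $v\in B_l\subset A_{l^*}$, the pair $l^*$ belongs to one of them. So $A_{l^*}'$ equals $A_k'$ or $A_l'$. Both of these sets are disjoint from $B_l'$, but $\emptyset\neq B_l'\subseteq A_{l^*}'$, a contradiction.
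\end{proof}

For Lemma \ref{looselem} we need to know how far the events $R_i$ can overlap. By (\ref{binom}), a thin pair satisfies
\begin{equation}\label{region}
\PP(R_i)=\bigl(1+O(L^2/m)\bigr)\,2^{|T_i|}\mu.
\end{equation}

\begin{lemma}\label{overlem}
Let $i$ and $j$ be thin pairs.
\begin{itemize}
\item[(i)] If they are not compatible then $\PP(R_j\mid R_i)=O(1/m)$.
\item[(ii)] In all cases $\PP(R_j\mid R_i)\leq0.51^{|S_j'\sm S_i'|}+e^{-\Omega(m)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $y\in A_j'\cap B_i'$; the other case is the mirror image. If $A_i'$ meets $B_j'$ then $R_i\cap R_j=\emptyset$. Otherwise let $R\subseteq R_i$ be the event $A_i'<B_i'\cup B_j'$. It is invariant under permutations of $B_j'\cup\{y\}$. If $R_i$ and $R_j$ both hold, then $R$ holds and $y$ is the first point of $B_j'\cup\{y\}$. So $\PP(R_i\cap R_j)\leq\PP(R_i)/(|B_j'|+1)$.

(ii) Let $G$ be the event that $A_j'$ lies below $0.51$ and $B_j'$ lies above $0.49$. Positions outside $S_i'$ are independent of $R_i$, so $\PP(G\mid R_i)\leq0.51^{|S_j'\sm S_i'|}$. If $R_j$ holds and $G$ fails, then fewer than $|A_j'|$ points of $S_j'$ lie below $0.51$, or fewer than $|B_j'|$ lie above $0.49$. This last event is independent of the relative order of $S_j'$, and has probability $e^{-\Omega(m)}$ by Chernoff's inequality. Since $\PP(R_j)\leq2^{L+1}\PP(R_i)$ by (\ref{region}), we get $\PP(R_j\sm G)\leq e^{-\Omega(m)}\PP(R_i)$.
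\end{proof}

\begin{proof}[Proof of Lemma \ref{looselem}]
For a thin pair $i$, let $R_i^\circ$ be the event that $R_i$ holds and $R_j$ fails for every thin $j$ that is not close to $i$. This depends only on the base of $i$, so $R_g^\circ$ is defined for a block $g$. If $R_i^\circ$ meets $R_j^\circ$ then $i$ and $j$ are close.

For $j\neq i$, the event $R_j$ can meet $R_i$ only if $j$ shares a light point with $i$, and there are at most $L\sqrt m$ such $j$. If $j$ is compatible with $i$ but not close to it, then $|S_j'\sm S_i'|\geq|A_j'\sm A_i'|>L$, because $|A_i'|$ and $|A_j'|$ differ by at most $L$. So Lemma \ref{overlem} gives $\PP(R_j\mid R_i)=O(1/m)$ for every thin $j$ that is not close to $i$. With $\eta=m^{-1/3}$ and (\ref{region}) we obtain
\begin{equation}\label{trim}
\PP(R_i^\circ)\geq(1-\eta)\PP(R_i)\quad\text{and}\quad\PP(R_i^\circ)\geq(1-\eta)2^{|T_i|}\mu.
\end{equation}

By Lemma \ref{cleanlem}, the union of the events $R_i$ over the pairs in no clean block has probability at most $W$. Define $\Delta$ by
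\begin{equation}\label{delta}
W=(1-\eta)\mu\,(2Q+\Delta).
\end{equation}
Let $p_1$ be the number of pairs of $J$ in no block, and let $p_2$ be the number of thin pairs outside $J$ in no block. We shall bound $p_1$, $p_2$ and $Q$ in turn in terms of $\Delta$. For this we enlarge the probability space, sending each copy to the left or right by an independent fair coin. A copy in $T_i$ is \emph{wrong for $i$} if its coin differs from the side on which $i$ puts it. A copy on which two pairs disagree is always wrong for exactly one of them.

\medskip\noindent\emph{Step 1: $\Delta\geq0$ and $p_1\leq20L^2\Delta$.}
Let $J'$ consist of the pairs of $J$ in no clean block. These share no copies with the clean blocks, so
\begin{equation}\label{Qsum}
Q=\sum_{i\in J'}\Bigl(t_i+\sum_{v\in N_i}\frac1{d(v)}\Bigr).
\end{equation}
For $i\in J'$ let $C_i$ be the event that $R_i^\circ$ holds and no copy in $N_i$ is wrong for $i$. For $v\in N_i$ let $C_i^v$ be the event that $R_i^\circ$ holds and $v$ is the only copy in $N_i$ that is wrong for $i$. By (\ref{trim}),
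\[
\PP(C_i^v)=\PP(C_i)\geq(1-\eta)2^{t_i}\mu.
\]

If $i,j\in J'$ are distinct and $R_i^\circ$ meets $R_j^\circ$, then by (F1) they disagree on at least two copies, and these lie in $N_i\cap N_j$. Hence the events $C_i$ are disjoint from each other and from all the events $C_j^w$. For the same reason:
\begin{itemize}
\item[(F3)] If $i\neq j$ and $C_i^v$ meets $C_j^w$, then $v\neq w$, and $v,w$ are exactly the copies on which $i$ and $j$ disagree.
\end{itemize}
Let $X$ be the number of events $C_j^w$ that hold. On $C_i^v$ these events have distinct indices $j$, all with $v\in N_j$, and distinct copies $w$, all in $N_i$. So $X\leq\min(d(v),L)$ on $C_i^v$, and
\[
\kappa_{i,v}=\mathbb{E}(1/X\mid C_i^v)\geq\max\bigl(1/d(v),1/L\bigr).
\]
The union of all the events $C_i$ and $C_i^v$ has probability
\[
\sum_{i\in J'}\PP(C_i)\Bigl(1+\sum_{v\in N_i}\kappa_{i,v}\Bigr),
\]
and this is at most $W$. Comparing with (\ref{delta}) and (\ref{Qsum}) gives $\Delta\geq\sum_{i\in J'}\sigma_i$, where
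\[
\sigma_i=(2^{t_i}-2t_i)+(2^{t_i}-2)\sum_{v\in N_i}\kappa_{i,v}+2\sum_{v\in N_i}\Bigl(\kappa_{i,v}-\frac1{d(v)}\Bigr).
\]
All the terms here are non-negative, since $t_i\geq1$. In particular $\Delta\geq0$.

Call $i\in J'$ \emph{tight} if $\sigma_i<1/(10L^2)$. At most $10L^2\Delta$ pairs of $J'$ are not tight. If $i$ is tight, the first two terms of $\sigma_i$ show that $t_i\leq2$, and that $t_i=1$ unless $N_i=\emptyset$. When $X<d(v)$ and $X\leq L$ we have $1/X-1/d(v)\geq1/(2L^2)$, so the third term shows that
\begin{equation}\label{sat}
\PP(X=d(v)\mid C_i^v)>0.9\qquad\text{for all }v\in N_i.
\end{equation}

Call two distinct pairs of $J'$ \emph{neighbours} if they share a copy. We claim that if $i$ is tight and $j$ is a neighbour of $i$, then they are close and
\begin{equation}\label{nbr}
N_j\subseteq N_i,\quad|N_j|=2,\quad i\text{ and }j\text{ disagree on all of }N_j,\quad S_j'\subseteq S_i'.
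\end{equation}
Indeed, let $v\in N_i\cap N_j$. By (\ref{sat}), given $C_i^v$, some event $C_j^w$ holds with probability greater than $0.9$. So $i$ and $j$ are close, and by (F3) they disagree on exactly two copies, one of which is $v$. As $v$ was arbitrary, these two copies make up $N_i\cap N_j$. Given $C_i^v$, a copy in $N_j\sm N_i$ would be wrong for $j$ with probability $1/2$, and then no $C_j^w$ could hold, since (F3) requires $w\in N_i$. So $N_j\subseteq N_i$. Lastly $\PP(R_j\mid R_i^\circ)=\PP(R_j\mid C_i^v)>0.9$, which by (\ref{trim}) and Lemma \ref{overlem}(ii) forces $S_j'\subseteq S_i'$. This proves the claim.

A tight pair without neighbours lies in a block of type (a) or (b). If two tight pairs $i,j$ are neighbours, then (\ref{nbr}) applies both ways round. So they have the same base, $N_i=N_j$ has size two, and $t_i=t_j=1$. A third pair of $J'$ sharing one of these two copies would have to disagree on it with both $i$ and $j$, which is impossible. So $\{i,j\}$ is a block of type (c). Thus each tight pair in no block has a neighbour that is not tight. No pair $j$ has two tight neighbours, as these would share the copies in $N_j$ and agree on them, contrary to (\ref{nbr}). Hence $p_1\leq20L^2\Delta$.

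\medskip\noindent\emph{Step 2: $p_2\leq3\Delta+6Lp_1$.}
For each of the $p_2$ thin pairs $j\notin J$ in no block, let $D_j$ be the event that $R_j^\circ$ holds and no copy in $T_j$ is wrong for $j$. By (F1) these events are pairwise disjoint, and by (\ref{trim}) each has probability at least $(1-\eta)\mu$. We show that at least a third of $D_j$ lies outside all the events $R_g^\circ$.

Suppose that $R_g^\circ$ meets $R_j^\circ$, so that $j$ is close to every pair of the block $g$. We claim that $|T_g|\geq2$ and $T_g\subseteq T_j$. By (F1), $g$ is not of type (a), and the claim holds for type (b). In type (c) the two pairs put their shared copies $u,w$ on opposite sides in opposite ways. Their private copies $x,x'$ are then on the same side, since the pairs have the same base and the same sizes. Suppose that this side is the left, the other case being the mirror image. The two pairs arrange their copies as
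\[
(\{u,x\},\{w\})\quad\text{and}\quad(\{w,x'\},\{u\}).
\]
By (F1), $j$ must put $w$ and $u$ on the left, and therefore $x$ and $x'$ on the right. This proves the claim.

Suppose that there are $q\geq1$ such blocks. Their sets $T_g$ are disjoint, so $q\leq L$, and a pair $i\in J$ in any one of them satisfies
\[
|S_i'\sm S_j'|\geq|S_i'|-|S_j'|=|T_j|-|T_i|\geq2(q-1).
\]
When $q=1$ we still have $|S_i'\sm S_j'|\geq1$. For otherwise $S_j'=S_i'$ and $T_j=T_i=T_g$, so that $g$ has type (b) and $j$ is the twin of $i$, whereas $j$ is in no block. The events $R_g^\circ$ do not depend on the coins. So by Lemma \ref{overlem}(ii) and (\ref{trim}), the conditional probability of their union given $D_j$ is at most
\[
\max\Bigl(0.51,\ \max_{q\geq2}q\cdot0.51^{2q-2}\Bigr)+o(1)<\frac23,
\]
as required.

Distinct blocks share no copies, so by (F1) the events $R_g^\circ$ are pairwise disjoint. By (\ref{trim}) we have $\PP(R_g^\circ)\geq(1-\eta)2|T_g|\mu$ for each of the three types. At most $Lp_1$ copies lie in none of the sets $T_g$, so the blocks that are not clean contain at least $Q-Lp_1$ copies. Using these blocks and the events $D_j$ we get
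\[
W\geq(1-\eta)\mu\bigl(2(Q-Lp_1)+p_2/3\bigr).
\]
Together with (\ref{delta}) this completes Step 2.

\medskip\noindent\emph{Step 3: conclusion.}
A block that is not clean has a copy of a light point $v$ that is not clean. At most $Q'$ blocks arise from points $v$ that lie outside $V$ or have more than two copies. Any other such $v$ lies in a pair that is in no block: this follows from the definition if $v$ has two copies, and from (F2) if it has one. There are at most $L(p_1+p_2)+(2m+1)f$ such points, and each accounts for at most two blocks. By Steps 1 and 2 and (\ref{fat}),
\[
Q\leq Lp_1+4Q'+8L(p_1+p_2)+8(2m+1)f=O(L^4\Delta+Q'+m^{-3}W/\mu).
\]
Since $W/\mu\leq2Q+\Delta$, it follows that $W/\mu=O(L^4(\Delta+Q'))$. Finally (\ref{delta}) gives
\[
Q-\frac{Q'}{3}=\frac{W}{2(1-\eta)\mu}-\frac\Delta2-\frac{Q'}{3}\leq\Bigl(\frac1{1-\eta}-\Omega(L^{-4})\Bigr)\frac{W}{2\mu},
\]
and the lemma follows because $\eta=o(L^{-4})$.
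\end{proof}

\begin{proof}[Proof of Corollary \ref{countcor}]
Write $\alpha=\alpha^{(r)}=4h+2r-4$ and let $n>\alpha$. By \cite[Lemma 1]{TAL}, when $n\geq2r$ any two members of a maximal intersecting family $\A\subseteq[n]^{(r)}$ meet inside $V=\A\la1\ra$. So any $r$-set with the same trace on $V$ as a member of $\A$ is itself a member, and $\A$ is determined by $V$ and its traces on $V$. Hence $O_r(n^{\alpha-1})$ maximal families have $|V|<\alpha$. By Theorem \ref{mainthm} the others are those that contain a Tuza family, and we count these exactly.

Let $\T$ be as in Construction \ref{con}, and let $F$ be an $r$-set meeting all its members. If $|F\cap Y|=r-2-j$ with $j\geq1$, then $F$ misses $\binom{r-2+j}{j}$ halves of $Y$. It must contain two of the new points of each square involved, and each square involves only two halves. This is impossible, since $|F\sm Y|=j+2<\binom{r-2+j}{j}$. So either $|F\cap Y|\geq r-1$, or $F$ consists of a half of $Y$ and two of the four new points attached to that half.

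Among the sets of these two kinds, the only disjoint ones are $P\cup e$ and $P'\cup(Z\sm e)$, where $Z$ is the set of new points of $\{P,P'\}$ and $e$ is a $2$-subset of $Z$. So a maximal family containing $\T$ consists of all the sets of the first kind, and exactly one of these two sets for each partition and each $e$. Fix a half $P$ of each partition, and record the choices by the graph $\{e:P\cup e\in\A\}$ on $Z$. The chosen sets include a square on $P$, $P'$ and $Z$ exactly when this graph contains one of the three perfect matchings of $Z$ and avoids another. There are $4^3-2\cdot3^3+2^3=18$ such graphs. Conversely, any choice of $Y$, of the disjoint sets $Z$ and of such graphs gives a maximal family containing a Tuza family.

The family determines these choices. Indeed $Y$ is the union of the $(r-1)$-sets all of whose $r$-supersets lie in $\A$, and the members with trace $P$ on $Y$ then give $Z$ and the graph. So the number of maximal families containing a Tuza family is
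\[
\frac{n!}{(n-\alpha)!\,(2r-4)!\,24^h}\cdot18^h,
\]
and the result follows.
\end{proof}

\section{Remarks}
How far can the stability estimate in Theorem \ref{mainthm} be improved? The factor $r$ cannot be removed. Following Erd\H os and Lov\'asz \cite{EL}, take a set $Y'$ of size $2r-2$, and for each partition of $Y'$ into halves add one new point to both halves. The resulting family $\E$ has $\frac12\binom{2r-2}{r-1}+2r-2$ singleton intersections, so
\[
\delta=\frac1{r-1}\binom{2r-4}{r-2}-2.
\]
Each member of $\E$ has only one point outside $Y'$. So a square contained in $\E$ has one of its four new points in $Y'$, and $\E$ contains at most $2r-2$ squares of any Tuza family $\T$. Hence $|\T\sm\E|\geq h-(2r-2)=\Omega(\delta r)$. We do not know whether the logarithmic factor is needed.

The main question left open is the range of $r$. The constant $r_0$ in our proof is effective but very large, and we have not computed it. The formula in Theorem \ref{mainthm} is false for $r=3$, where it gives $6$ in place of $7$, and true for $r=4$. It seems likely to hold for every $r\geq4$, but our argument says nothing about small cases such as whether $\alpha^{(5)}=46$.

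One may also ask for the largest minimal kernel of a $t$-intersecting family of $r$-sets, a problem studied by Alon and F\"uredi \cite{AF}. Adding $t-1$ common points to an extremal intersecting family gives the lower bound $\alpha^{(r-t+1)}+t-1$. Is this exact when $r-t$ is large? Our method does not apply directly, because the analogues of the events $A_i<B_i$ need no longer be disjoint.

\end{document}
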